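\documentclass[11pt]{article}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\mon}{\mathfrak C}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\setlist{nosep}
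\title{The Ellis groups of $\omega$-categorical theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that the Ellis groups of $\omega$-categorical theories are exactly
the Ellis groups of compact metrisable flows. Each such group, with its
$\tau$-topology, is realised by a simple $\omega$-categorical theory with
trivial Lascar group. In particular, every compact metrisable group occurs.
The flow is encoded in the vertex colourings of a sparse Hrushovski
hypergraph. As an application, we answer two questions of Krupi\'nski, Lee
and Moconja negatively. A theory can have a profinite Ellis group although
its flow of global types is not an inverse limit of flows with finite Ellis
groups, and it can have a non-Hausdorff Ellis group whose canonical Hausdorff
quotient is profinite. We also answer the first question for definable groups.
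\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A \emph{flow} is an action of a group $G$ by homeomorphisms on a nonempty
compact Hausdorff space $X$. Its \emph{Ellis semigroup} $E(X)$ is the closure
of the image of $G$ in $X^X$. If $\M$ is a minimal left ideal of $E(X)$ and
$u\in\M$ is an idempotent, then $u\M$ is a group, the \emph{Ellis group} of
the flow. It carries the \emph{$\tau$-topology}, which is quasi-compact and
$T_1$ but need not be Hausdorff, and it has a largest Hausdorff quotient
$u\M/H(u\M)$. The \emph{Ellis group of a complete theory} $T$ is that of the
flow $(\Aut(\mon),S_{\bar c}(\mon))$. Here $\mon$ is a monster model
enumerated by $\bar c$, and $S_{\bar c}(\mon)$ is the space of types over
$\mon$ extending $\tp(\bar c)$. Throughout, isomorphisms of Ellis groups are
required to be $\tau$-homeomorphisms.

Ellis groups entered model theory through Newelski's work on definable groups
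\cite{New}. In 2018, Krupi\'nski--Pillay--Rzepecki showed that the Ellis group
of a theory maps onto its Lascar group, and used this to study the complexity
of strong types \cite{KPR}. Krupi\'nski--Newelski--Simon proved that it is
independent of the monster model \cite{KNS}, and Hrushovski identified it with
the automorphism group of a canonical structure of definability patterns
\cite{HruPat}. In 2022, Krupi\'nski--Lee--Moconja connected it with structural
Ramsey theory, proving that it is profinite whenever the theory has
separately finite externally definable Ramsey degrees \cite{KLM22}.

For the Lascar group and its Hausdorff quotient, the Kim--Pillay group, much
is known about which groups occur. Every compact group is a Lascar group
\cite{Zie}, while the Kim--Pillay group of a small theory, and hence of an
$\omega$-categorical one, is profinite \cite{Kim}. We consider the
corresponding problem for Ellis groups.

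\begin{question}\label{q:main}
Which groups are Ellis groups of $\omega$-categorical theories? Must they be
profinite?
\end{question}

There is one known restriction: the Ellis group of a small theory can be
computed over the countable saturated model, where the space of types is
metrisable. Our main result shows that there is no other.

\begin{theorem}\label{thm:main}
For every metrisable flow $(\Gamma,X)$ there is an $\omega$-categorical theory
$T_X$ in a countable two-sorted relational language such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T_X$ is simple and its Lascar group is trivial;
\item the Ellis group of $T_X$ is isomorphic to that of $(\Gamma,X)$;
\item for one binary relation $Q(x,y)$, the Ellis group of the flow
$S_Q(\mon)$ of $Q$-types is also isomorphic to that of $(\Gamma,X)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:classification}
Up to isomorphism, the Ellis groups of $\omega$-categorical theories, those of
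small theories, and those of metrisable flows form the same class. This class
contains every compact metrisable group.
\end{corollary}

\paragraph{Questions answered.}
Krupi\'nski--Lee--Moconja compared the following conditions on a theory
\cite{KLM22}.
\begin{itemize}[leftmargin=3.2em]
\item[(B)] The flow $S_{\bar c}(\mon)$ is an inverse limit of flows with
finite Ellis groups.
\item[(A)] The Ellis group $u\M$ is profinite.
\item[(A$'$)] The quotient $u\M/H(u\M)$ is profinite.
\end{itemize}
Their Ramsey condition implies (B), and each condition in the list implies the
next. They showed that (A$'$) does not imply (B), but did not decide either of
the two intermediate converses.

\begin{question}[Krupi\'nski--Lee--Moconja]\label{q:KLM}
For first-order theories, does (A) imply (B)? Does (A$'$) imply (A)?
\end{question}

In September 2026 they separated (A) from (B) for abstract zero-dimensional
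flows, and recorded that the problem remained open both for theories and for
definable groups \cite[Section~1.1]{KLM26}. Theorem~\ref{thm:main} allows us to
turn examples of flows into examples of theories.

\begin{theorem}\label{thm:questions}
Both parts of Question~\ref{q:KLM} have negative answers, even for simple
$\omega$-categorical theories with trivial Lascar group.
\end{theorem}

For definable groups a short direct example suffices. We give it in
Proposition~\ref{prop:groups}.

\paragraph{Comparison with earlier examples.}
Table~\ref{tab:examples} lists two earlier $\omega$-categorical theories whose
Ellis groups are larger than their Lascar groups. To our knowledge, no small
theory with a nonprofinite Ellis group was known.

\begin{table}[htbp]
\centering\small
\begin{tabular}{@{}lccc@{}}
\hline
Theory & Simple & Lascar group & Ellis group\\
\hline
Circle with a rotation of order $n$ \cite{KR} & No & trivial & $\mathbb Z/n\mathbb Z$\\
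Random $2$- and $4$-ary hypergraph \cite{KLM22} & Yes & trivial & $\mathbb Z/2\mathbb Z$\\
$T_X$ & Yes & trivial & that of $X$\\
\hline
\end{tabular}
\caption{Ellis groups of some $\omega$-categorical theories.}
\label{tab:examples}
\end{table}

Several ingredients come from earlier work. The irrational predimension, its
control function and the associated independence arguments are those of
Hrushovski's stable $\omega$-categorical pseudoplane \cite{HruPs}; see
\cite{Wag,BS}. Evans--Hubi\v cka--Ne\v set\v ril showed that sparsity gives
such structures large minimal flows \cite{EHN}. Flows of vertex colourings
defined by constraints of growing arity appear in \cite{CFKP}. We control
orbit closures by forcing all allowed patterns to occur in every copy of a
large finite structure, as in the ordering property \cite{KPT} and in
\cite[Section~7.1]{BHJN}. The comparison of flows through their closed
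invariant relations follows \cite{KNS,HruPat}.

The new ingredient is the form of the constraints. Each hyperedge consists of
$n^3$ disjoint copies of a smaller structure. On all but $2n$ of them, a
colouring must describe one and the same point of $X$. The exceptions leave
enough room to satisfy all constraints at once. They are also so few that
finitely many colourings can be read on a common copy, where they behave like
a tuple of points of~$X$.

\paragraph{Open questions.}
Our languages contain relations of unbounded arity, which leaves the following.
\begin{question}
Can a structure homogeneous in a finite relational language have a
nonprofinite Ellis group?
\end{question}

Section~\ref{sec:prelim} gives a criterion for two flows to have the same
Ellis group. We construct $T_X$ in Section~\ref{sec:class} and prove
Theorem~\ref{thm:main} in Sections~\ref{sec:simple} and~\ref{sec:ellis}.
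Section~\ref{sec:profinite} contains the applications.

\section{Preliminaries}\label{sec:prelim}

Structures are written in boldface and their domains in lightface. Subsets
carry the induced structure. A countable theory is \emph{small} if it has a
countable saturated model.

\paragraph{Ellis groups.}
We use the following standard facts; see \cite{Gla} and
\cite[Appendix~A]{Rze}. For $B\subseteq u\M$, an element $a\in u\M$ lies in
the $\tau$-closure of $B$ exactly when there are nets $g_i\in G$ and $b_i\in B$
with $g_i\to u$ and $g_ib_i\to a$. Up to isomorphism, $u\M=uE(X)u$ does not
depend on $\M$ or $u$. Passing to a factor or a subflow induces a continuous
epimorphism of Ellis groups. The subgroup $H(u\M)$ is the smallest
$\tau$-closed normal subgroup with Hausdorff quotient.

For $W\subseteq X^r$, let $\gen W$ be the closure of $GW$ under the diagonal
action. Maps are applied to tuples coordinatewise. A partial map $e$ from $X$
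to $X$ is \emph{admissible} if $e(\bar x)\in\gen{\bar x}$ for all finite tuples
$\bar x$ from its domain. By compactness, the admissible maps are the
restrictions of elements of $E(X)$. Similarly, for closed $Z\subseteq X$,
\begin{equation}\label{eq:into}
\text{if every $\gen{\bar x}$, $\bar x\in X^r$, $r\ge1$, meets $Z^r$, then
some $e\in E(X)$ has image in $Z$.}
\end{equation}

\begin{lemma}\label{lem:description}
Let $u\in E(X)$ be an idempotent with image $J$. Restriction identifies
$uE(X)u$ with the monoid of admissible maps $J\to J$. This monoid is a group
if and only if $u$ lies in a minimal left ideal. In that case, $a$ lies in the
$\tau$-closure of $B$ if and only if
\begin{equation}\label{eq:tau}
(\bar x,a\bar x)\in\gen{\{(\bar x,b\bar x):b\in B\}}
\quad\text{for all finite tuples $\bar x$ from $J$.}
\end{equation}
\end{lemma}
\begin{proof}
The inverse of restriction is $a\mapsto au$. If $u$ lies in a minimal left
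ideal, then $uE(X)u$ is the Ellis group. Conversely, suppose that it is a
group, and take an element $w$ of a minimal left ideal $\M\subseteq E(X)u$.
Then $uw\in\M$ is invertible in $uE(X)u$, so $u\in\M$.

Let $Z$ and $Z'$ be the closures in $E(X)^2$ of the sets of pairs $(g,gb)$ and
$(gu,gb)$, respectively, where $g\in G$ and $b\in B$. Then $a$ is in the
$\tau$-closure of $B$ exactly when $(u,a)\in Z$, and \eqref{eq:tau} says that
$(u,a)\in Z'$. Right multiplication by $u$ maps $Z$ into $Z'$ and fixes
$(u,a)$. Also $Z'\subseteq Z$, since $(gg',gg'b)\to(gu,gb)$ as $g'\to u$.
\end{proof}

\begin{definition}\label{def:embedding}
Let $X$ and $X'$ be flows, possibly of different groups. A map
$\alpha\colon X\to X'$, not necessarily continuous, is an \emph{Ellis
embedding} if
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3em]
\item for all $r$, $\bar x\in X^r$ and $W\subseteq X^r$, we have
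$\bar x\in\gen W$ if and only if $\alpha(\bar x)\in\gen{\alpha(W)}$;
\item some $e\in E(X')$ has image contained in $\alpha(X)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:transfer}
If there is an Ellis embedding $X\to X'$, then the Ellis groups of $X$ and $X'$
are isomorphic.
\end{lemma}
\begin{proof}
Condition (E1) with $W=\{(x,x)\}$ shows that $\alpha$ is injective, so we
regard $X$ as a subset of $X'$. By (E1), admissibility of partial maps from $X$
to $X$ has the same meaning in both flows. Let $u$ be an idempotent in a
minimal left ideal of $E(X)$, with image $J$, and let $e$ be as in (E2). The
map $ue\colon X'\to J$ is admissible. By Lemma~\ref{lem:description}, its
restriction to $J$ has an admissible inverse $a$. Then $v=aue$ is an idempotent
of $E(X')$ with image $J$. Both $uE(X)u$ and $vE(X')v$ are therefore the group
of admissible maps $J\to J$. In particular, $v$ lies in a minimal left ideal.
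The two topologies agree by \eqref{eq:tau} and (E1).
\end{proof}

\paragraph{Countable models.}
The next lemma is essentially known \cite{KNS,HruPat,Por}. We include a proof
of the form that we need.

\begin{lemma}\label{lem:countable}
Let $\str M\prec\mon$ be a countable saturated model of $T$, enumerated by
$\bar m$. The Ellis group of $T$ is isomorphic to that of
$(\Aut(\str M),S_{\bar m}(M))$. For each formula $\varphi(x,y)$, the flows
$S_\varphi(M)$ and $S_\varphi(\mon)$ also have isomorphic Ellis groups.
\end{lemma}
\begin{proof}
Each finite subtuple of $\bar c$ has the type of a subtuple of $\bar m$. An
element of $E(S_{\bar c}(\mon))$ is determined by its action on types in
finitely many variables, so restriction is an isomorphism onto
$E(S_{\bar m}(\mon))$. It remains to compare types over $M$ with types over
$\mon$ in the same variables. The following argument applies to complete types
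and to $\varphi$-types alike.

The \emph{content} of a tuple of types $(t_1,\ldots,t_r)$ is the set of all
$(\psi_1,\ldots,\psi_r,\tp(\bar b))$ such that $\psi_j(\bar x,\bar b)\in t_j$
for every $j$. By homogeneity, over either model, $\bar t\in\gen W$ if and only
if the content of $\bar t$ is covered by the contents of members of $W$.

For finite $F\subseteq\mon$, choose an elementary map $g_F\colon F\to M$ fixing
$F\cap M$. Fix an ultrafilter on the finite subsets of $\mon$ containing all
sets $\{F:c\in F\}$. For a type $t$ over $M$, put $\psi(\bar x,\bar b)$ into
$\alpha(t)$ when $\psi(\bar x,g_F\bar b)\in t$ for almost all $F$. Then
$\alpha(t)$ is a type over $\mon$ extending $t$, and $\alpha$ preserves
contents. This gives (E1). The map $t\mapsto\alpha(t|_M)$ does not increase
contents, so it is admissible. This gives (E2).
\end{proof}

\section{The class and its generic limit}\label{sec:class}

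In Sections~\ref{sec:class}--\ref{sec:ellis}, we fix a flow $(\Gamma,X)$ and a
compatible metric on $X$.

\subsection{Codes for points}

For $l\ge1$, choose a finite cover $\U_l$ of $X$ by open sets of diameter at
most $1/l$. Put
\[
Y=\Bigl\{y\in\prod_{l\ge1}\U_l:\bigcap_l\overline{y_l}\ne\varnothing\Bigr\}.
\]
This is a compact metrisable zero-dimensional space. Let $q(y)$ be the unique
point of the intersection. If $y_l=y'_l$, then $q(y)$ and $q(y')$ are at
distance at most $1/l$, so $q$ is continuous. For each $x\in X$, choose
$\sigma(x)\in Y$ with $x\in\sigma(x)_l$ for all $l$. Thus $q\sigma(x)=x$.
Let $\Lambda$ be the monoid of continuous maps $h\colon Y\to Y$ such that
$qh=\gamma q$ for some $\gamma\in\Gamma$.

\begin{lemma}\label{lem:lift}
Let $W\subseteq Y^r$, $\bar x\in\gen{q(W)}$ and $m\ge1$. There are
$(y^1,\ldots,y^r)\in W$ and $h\in\Lambda$ such that
$h(y^j)_l=\sigma(x_j)_l$ for all $j\le r$ and $l\le m$.
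\end{lemma}
\begin{proof}
Choose $\bar y\in W$ and $\gamma\in\Gamma$ with $\gamma q(\bar y)$ so close to
$\bar x$ that $\gamma q(y^j)\in\sigma(x_j)_l$ for $l\le m$, and that
$x_j\ne x_k$ implies $y^j\ne y^k$. Since $Y$ is compact and zero-dimensional,
for each $l$ there is a locally constant map $h_l\colon Y\to\U_l$ with
$\gamma q(y)\in h_l(y)$ for all $y$. For $l\le m$, redefine $h_l$ to be
$\sigma(x_j)_l$ on a clopen neighbourhood of $y^j$. If these neighbourhoods are
small enough, the prescriptions are compatible and we still have
$\gamma q(y)\in h_l(y)$. Take $h=(h_l)_{l\ge1}$.
\end{proof}

\subsection{Bundles and predimension}

We begin with Hrushovski's choice of a coefficient and a control function.

\begin{lemma}\label{lem:beta}
There are $\beta\in(1,2)$ and a nondecreasing unbounded real function $f$ on
the positive integers such that $f(1)=1$, $f(x)\le2+\log_2x$, and
\[
f(2x)\le f(x)+\beta j-s
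\]
for all integers $x,j,s$ with $1\le j\le x$ and $\beta j-s\ge0$.
\end{lemma}
\begin{proof}
Let $\varepsilon_\beta(x)$ be the least fractional part of $\beta j$ for
$1\le j\le x$. Given a fraction $a/b$ and an integer $L$, we have
$\varepsilon_\beta(2^L)\ge1/(2b)$ on some open interval with right endpoint
$a/b$. On that interval, $\sum_{k\ge0}\varepsilon_\beta(2^k)\ge L/(2b)$. The sum
therefore exceeds any given number on a dense open set, and by the Baire
category theorem it diverges for some $\beta\in(1,2)$. Set
$f(x)=1+\sum_{1\le2^k<x}\varepsilon_\beta(2^k)$. Exactly one power of two lies
in $[x,2x)$, so $f(2x)-f(x)\le\varepsilon_\beta(x)\le\beta j-s$.
\end{proof}

\begin{definition}\label{def:C}
We define a relational language and a class $\C$ of finite structures by
simultaneous recursion. The elements of the structures are called
\emph{vertices}. For each $k\ge1$ and each isomorphism type of $k$-vertex
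members of $\C$, fix an enumerated \emph{representative} $\str A$. For every
$n\ge2k+20$, introduce a symbol $R_{\str A,n}$ of arity $n^3k$ and
\emph{weight} $\lceil n^3\delta(A)\rceil-n$.

A tuple in $R_{\str A,n}$ is a \emph{bundle of type $(\str A,n)$}. We cut it
into $n^3$ consecutive \emph{blocks} of length $k$. The \emph{predimension} of
a finite set $S$ of vertices is
\[
\delta(S)=\beta|S|-(\text{total weight of the bundles contained in }S).
\]
A finite structure belongs to $\C$ if:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every bundle has distinct entries, and each block of a bundle of type
$(\str A,n)$ enumerates an induced copy of $\str A$;
\item $\delta(S)\ge f(|S|)$ for every nonempty subset $S$.
\end{enumerate}
\end{definition}

Membership for $k$-vertex structures involves only symbols of arity at most
$k$. There are finitely many of these and they come from smaller
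representatives, so the recursion is well founded. All weights are positive
integers. Hence $\delta$ is \emph{submodular}: the number
\[
\delta(S)+\delta(S')-\delta(S\cap S')-\delta(S\cup S')
\]
is nonnegative, being the total weight of the bundles contained in $S\cup S'$
but in neither $S$ nor $S'$.

A subset $A$ of a structure is \emph{closed} if $\delta(S\cap A)\le\delta(S)$
for all finite subsets $S$. This relation is transitive, and it is preserved by
intersections and directed unions. By submodularity, a finite set is closed
exactly when no finite superset has smaller predimension. The empty set is
closed in every member of $\C$. The \emph{free amalgam} of structures $\str B$
and $\str C$ which meet in a common substructure $\str A$ is their union, with
no further bundles.

\begin{lemma}\label{lem:free}
If $A$ is closed in $\str B,\str C\in\C$, then their free amalgam over $\str A$
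belongs to $\C$, and $B$ and $C$ are closed in it.
\end{lemma}
\begin{proof}
Condition (i) is inherited. For every subset $S$ of the amalgam,
\begin{equation}\label{eq:free}
\delta(S)-\delta(S\cap B)=\delta(S\cap C)-\delta(S\cap A)\ge0.
\end{equation}
Thus $B$ is closed, and symmetrically so is $C$. For (ii), we may assume that
$S$ lies in neither side and that $x=|S\cap B|\ge|S\cap C|$. The difference in
\eqref{eq:free} is $\beta j-s$, where $1\le j=|S\setminus B|\le x$ and $s$ is
an integer. By Lemma~\ref{lem:beta},
$\delta(S)\ge f(x)+\beta j-s\ge f(2x)\ge f(|S|)$.
\end{proof}

Let $\str D(\str A,n)$ consist of $n^3$ disjoint copies of $\str A$ and one
further bundle, of type $(\str A,n)$, which has these copies as its blocks.

\begin{lemma}\label{lem:bundle}
The structure $\str D(\str A,n)$ belongs to $\C$, and its $n^3$ blocks are
closed in it.
\end{lemma}
\begin{proof}
Its proper substructures are substructures of the disjoint union of the blocks,
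to which Lemma~\ref{lem:free} applies. The whole structure has predimension in
$(n-1,n]$. Since $n\ge2|A|+20\ge22$, we have $n-1\ge\delta(A)$ and
$n-1\ge2+4\log_2n\ge f(n^3|A|)$.
\end{proof}

\subsection{Valid colourings}

A \emph{colouring} of a set $B$ of vertices is an element of $2^B$. A
\emph{template} on $B$ is a continuous map $p\colon Y\to2^B$. For $F\subseteq B$
we write $p|_F$ for the template $y\mapsto p(y)|_F$. A finite set carries only
countably many templates.

\begin{definition}\label{def:valid}
For every representative $\str A$, fix a sequence
$p^{\str A}_1,p^{\str A}_2,\ldots$ listing all valid templates on $\str A$,
with repetitions allowed. The \emph{label} $p_F$ of the $i$th block $F$ of a
bundle of type $(\str A,n)$ is $p^{\str A}_{\lceil i/n^2\rceil}$, transported
to $F$. Thus each of the first $n$ terms labels $n^2$ blocks.
\begin{enumerate}[label=\textup{(\roman*)}]
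\item A template $p$ is \emph{valid} if, for every bundle of type $(\str A,n)$,
there is $h\in\Lambda$ such that $p|_F=p_F\circ h$ for all but at most $2n$ of
its blocks $F$.
\item A colouring $\xi$ is \emph{valid} if, for every bundle of type
$(\str A,n)$, there is $y\in Y$ such that $\xi|_F=p_F(y)$ for all but at most
$2n$ of its blocks $F$.
\end{enumerate}
\end{definition}

This is again a recursion on the number of vertices, since validity on
$\str A$ involves only the lists of smaller representatives. The next lemma,
applied to the empty subset, shows at each step that the new list is nonempty.
Validity passes to substructures. If $p$ is a valid template, then so is
$p\circ h$ for $h\in\Lambda$, and each $p(y)$ is a valid colouring.

\begin{lemma}[Extension]\label{lem:extension}
Let $B$ be closed in $\str C\in\C$. Every valid template on $\str B$ extends to
a valid template on $\str C$. The same holds for valid colourings.
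\end{lemma}
\begin{proof}
We use induction on $|C\setminus B|$. If every bundle lies in $B$, extend by
the constant value $0$. Otherwise, let $\mathcal E$ be the set of bundles which
lie neither in $B$ nor in a block of another bundle. A block is smaller than
its bundle, so every bundle not contained in $B$ belongs to $\mathcal E$ or
lies in a block of a member of $\mathcal E$. In particular,
$\mathcal E\ne\varnothing$. Write $(\str A_e,n_e)$ for the type and $w_e$ for
the weight of $e\in\mathcal E$.

Consider the indexed family of all blocks of all members of $\mathcal E$. Call
a block \emph{private} if it is disjoint from $B$ and from all other blocks of
the family. Let $N$ be the number of blocks which are not private. Order the
family linearly. After reversing the order if necessary, at least $N/2$ blocks
meet $B$ or an earlier block.

Let $\delta'$ be the predimension computed without the bundles in $\mathcal E$.
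It is submodular, it is at least $1$ on nonempty sets, and it agrees with
$\delta$ on $B$ and on each block of the family. Add the blocks to $B$ in the
chosen order, and call the resulting set $S$. Adding $F$ increases $\delta'$ by
at most $\delta(F)$, and by at most $\delta(F)-1$ if $F$ meets the set built so
far. Since $B$ is closed,
\[
0\le\delta(S)-\delta(B)
\le\sum_{e\in\mathcal E}\bigl(n_e^3\delta(A_e)-w_e\bigr)-\frac N2
\le\sum_{e\in\mathcal E}n_e-\frac N2.
\]
Hence some $e\in\mathcal E$ has at most $2n_e$ blocks which are not private.

Remove the private blocks of $e$ from $\str C$ and apply the induction
hypothesis to the remaining structure $\str C'$. On each removed block $F$ use
the template $p_F$. For colourings, use $p_F(y)$ with one fixed $y\in Y$. The
condition for $e$ then holds. Every other bundle lies either in $C'$ or in a
single removed block, because the removed blocks are private. Its condition
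holds by induction in the first case and by validity of the labels in the
second.
\end{proof}

\subsection{The generic structure}

We add a second sort, whose elements will name colourings.

\begin{definition}
A member of $\K$ consists of a structure in $\C$, a finite set of \emph{names},
and a relation $Q$ between names and vertices. For each name $b$, the
characteristic function $\xi_b$ of $\{v:Q(b,v)\}$ is required to be a valid
colouring. The predimension of a set is that of its set of vertices. A
\emph{$\K$-structure} is a possibly infinite structure all of whose finite
substructures lie in $\K$.
\end{definition}

Let $F$ be a finite subset of a $\K$-structure. Since $f$ is unbounded, the
number of vertices of a finite set $S$ with $\delta(S)\le\delta(F)$ is bounded
in terms of $|F|$. Thus
\[
d(F)=\min\{\delta(S):S\supseteq F\text{ finite}\}
\]
exists, and it takes finitely many values on sets of any given size. By
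submodularity, the sets attaining the minimum are closed under intersection.
The least of them, $\cl(F)$, is the smallest closed set containing $F$. It
contains no new names, so its size is bounded in terms of $|F|$. The function
$d$ is monotone and submodular. The closure of an infinite set is the union of
the closures of its finite subsets.

\begin{lemma}\label{lem:amalgamation}
Let $A$ be closed in the $\K$-structures $\str B$ and $\str C$. They have an
amalgam over $\str A$ which is a $\K$-structure, in which $B$ and $C$ are closed
and meet in $A$, and which is the free amalgam on vertices.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:free} to the finite sets of vertices. For a name in $A$,
take the union of its two colourings. For a name in $B\setminus A$, restrict
its colouring to $A$ and extend it to $C$ by Lemma~\ref{lem:extension} and
compactness. Treat names in $C\setminus A$ symmetrically. The resulting
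colourings are valid because every bundle lies in one side.
\end{proof}

Fra\"iss\'e's construction for embeddings with closed image (see \cite{Wag})
now gives a countable $\K$-structure $\str M$ with the following properties.
If $A$ is closed both in $\str M$ and in $\str B\in\K$, then $\str B$ embeds
over $A$ onto a closed subset of $\str M$. Every isomorphism between finite
closed subsets of $\str M$ extends to an automorphism. Let $T_X$ be the theory
of $\str M$.

\begin{proposition}\label{prop:generic}
The theory $T_X$ is $\omega$-categorical. In its monster model,
$\cl(A)\subseteq\acl(A)$, and isomorphisms between closed sets are elementary.
If a countable set $A$ is closed both in $\mon$ and in a countable
$\K$-structure $\str B$, then $\str B$ embeds over $A$ onto a closed subset
of~$\mon$.
\end{proposition}
\begin{proof}
The orbit of a finite tuple in $\str M$ is determined by the isomorphism type
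of its closure with the tuple marked. For each length there are finitely many
of these, so the Ryll-Nardzewski theorem applies. The bound on closures shows
that $\cl\subseteq\acl$ and that being closed is a first-order property of
tuples of each length. The two properties of $\str M$ therefore give the
remaining assertions for finite sets. The general case follows by compactness,
as a closed set is the directed union of its finite closed subsets.
\end{proof}

\section{Simplicity and the Lascar group}\label{sec:simple}

Call closed sets $A,B\subseteq\mon$ \emph{free over $C$} if $A\cap B=C$, the
union $A\cup B$ is closed, and each bundle in it lies in $A$ or in $B$. Suppose
this holds and $K$ is closed with $C\subseteq K\subseteq B$. For finite
$S\subseteq A\cup B$,
\begin{equation}\label{eq:monotone}
\delta(S)-\delta(S\cap(A\cup K))=\delta(S\cap B)-\delta(S\cap K)\ge0.
\end{equation}
Hence $A\cup K$ is closed. So $A$ and $K$ are free over $C$, and $A\cup K$ and
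$B$ are free over $K$. We refer to this as \emph{monotonicity}.

\begin{lemma}\label{lem:local}
Let $B\subseteq\mon$ be closed. Every countable set is contained in a countable
closed set $A$ such that $A$ and $B$ are free over $A\cap B$.
\end{lemma}
\begin{proof}
We construct finite closed sets $A_0=\varnothing\subseteq A_1\subseteq\cdots$
and let $A$ be their union. Let $F$ consist of $A_{k-1}$ and the first $k$
elements of the given set. Let $\rho\ge0$ be the infimum of
$d(F\cup C)-\delta(C)$ over finite closed $C\subseteq B$. Choose $C$ giving a
value at most $\rho+1/k$, and put $A_k=\cl(F\cup C)$. Then
$\delta(A_k)-\delta(A_k\cap B)\le\rho+1/k$. For finite closed $B'$ with
$A_k\cap B\subseteq B'\subseteq B$, the set $U=A_k\cup B'$ satisfies
\[
d(U)\ge\delta(B')+\rho\ge\delta(A_k)+\delta(B')-\delta(A_k\cap B')-1/k.
\]
By submodularity, $\delta(U)-d(U)\le1/k$, and the bundles of $U$ lying in
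neither $A_k$ nor $B'$ have total weight at most $1/k$.

Every finite subset of $A\cup B$ lies in such sets $U$ with $k$ arbitrarily
large. Since weights are at least $1$, each bundle of $A\cup B$ lies in $A$ or
in $B$. For finite $S\subseteq\mon$ and $U\supseteq S\cap(A\cup B)$, we have
$\delta(S\cap(A\cup B))-\delta(S)\le\delta(U)-\delta(S\cup U)\le1/k$. Thus
$A\cup B$ is closed.
\end{proof}

\begin{proposition}\label{prop:simple}
The theory $T_X$ is simple and has trivial Lascar group.
\end{proposition}
\begin{proof}
We claim that $\tp(A/B)$ does not divide over $C$ whenever $A$ and $B$ are
countable and free over $C$. Together with Lemma~\ref{lem:local}, monotonicity
and $\cl\subseteq\acl$, this shows that every type in finitely many variables
does not divide over some countable subset of its domain. Hence it implies
simplicity.

Let $(B_i)_{i\le\omega_1}$ be a $C$-indiscernible sequence in $\tp(B/C)$, and
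put $L_i=\cl(\bigcup_{j<i}B_j)$. Apply Lemma~\ref{lem:local} to the countable
set $B_{\omega_1}$ and the closed set $L_{\omega_1}$. By monotonicity, there is
a countable $\mu\ge1$ such that $\cl(L_\mu\cup B_{\omega_1})$ and $L_i$ are
free over $L_\mu$ whenever $\mu\le i<\omega_1$. By indiscernibility,
$B_i^*=\cl(L_\mu\cup B_i)$ and $L_i$ are also free over $L_\mu$. By induction,
the union $U$ of the $B_i^*$ for $\mu\le i<\mu+\omega$ is closed, these sets
meet pairwise in $L_\mu$, and each bundle of $U$ lies in one of them. The tail
$(B_i)_{i\ge\mu}$ is indiscernible over $L_\mu\subseteq\acl(\bigcup_{j<\mu}B_j)$.
So there are isomorphisms $B_\mu^*\to B_i^*$ over $L_\mu$ sending $B_\mu$
to~$B_i$.

Identify $B$ with $B_\mu$ and amalgamate $A\cup B$ with $B_\mu^*$ over it by
Lemma~\ref{lem:amalgamation}. Transport the result to each $A\cup B_i^*$. The
union of these structures is a structure on $A\cup U$ which, on vertices, is
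the free amalgam of $A$ and $U$ over $C$. Its names give valid colourings,
since each bundle lies in $A$ or in some $B_i^*$. It is therefore a
$\K$-structure. In it, $U$ is closed by \eqref{eq:free}, and each $A\cup B_i$
is closed by \eqref{eq:monotone}. By Proposition~\ref{prop:generic}, it embeds
over $U$ onto a closed set, and the image of $A$ realises the copy of
$\tp(A/B)$ over each of these $B_i$. This proves the claim.

For the Lascar group, let $A_1,A_2\prec\mon$ be enumerated countable models of
the same type. By amalgamation, there is a third copy $A_3$ free from
$\cl(A_1\cup A_2)$ over $\varnothing$. Fix $i\in\{1,2\}$. Take a sequence of
disjoint copies of $A_1$ and give every increasing pair the structure of
$(A_i,A_3)$, adding no bundles. This is a $\K$-structure in which every union
of copies is closed. Its closed image in $\mon$ is an indiscernible sequence
whose first two terms have the type of $(A_i,A_3)$. Thus $A_1$, $A_3$ and $A_2$
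have the same Lascar strong type, and the Lascar group is trivial.
\end{proof}

\section{Computation of the Ellis group}\label{sec:ellis}

Let $V$ and $P$ be the sets of vertices and names of $\str M$, and put
$G=\Aut(\str M)$. The valid colourings form a closed set $\Xi\subseteq2^V$, on
which $G$ acts by $(g\xi)(v)=\xi(g^{-1}v)$. Every valid colouring of a finite
closed subset of $V$ is induced by a name, so $\Xi$ is the flow $S_Q(M)$. We
compare $\Xi$ first with $X$ and then with $S_{\bar m}(M)$.

\subsection{The flow of valid colourings}

\begin{lemma}\label{lem:persistent}
Let $\xi_1,\ldots,\xi_r\in\Xi$, and let $p$ be a valid template on a nonempty
finite closed set $F\subseteq V$. There are $g\in G$ and $y^1,\ldots,y^r\in Y$
such that $(g\xi_j)|_F=p(y^j)$ for all $j$.
\end{lemma}
\begin{proof}
Identify $F$ with its representative $\str A$, so that $p=p_k^{\str A}$ for
some $k$. Take $n\ge\max(k,2r+1,2|A|+20)$ and a closed copy of
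$\str D(\str A,n)$ in $\str M$. For each $j$, let $y^j$ witness the validity of
$\xi_j$ on its bundle of type $(\str A,n)$. At most $2nr<n^2$ blocks are
exceptional for some $j$, so one of the blocks labelled by $p$ is exceptional
for none. This block is closed by Lemma~\ref{lem:bundle}. Its isomorphism onto
$F$ therefore extends to the required automorphism $g$.
\end{proof}

\begin{lemma}\label{lem:universal}
There is a valid template $\pi$ on $V$ with the following property. For every
$\str A\in\C$ and every valid template $p$ on $\str A$, some embedding
$\iota\colon\str A\to\str M$ with closed image satisfies
$\pi(y)\circ\iota=p(y)$ for all $y\in Y$.
\end{lemma}
\begin{proof}
Up to isomorphism there are countably many pairs $(\str A,p)$. We define $\pi$
along a chain of finite closed sets. Given a valid template on $F$ and the next
pair, embed the disjoint union of $F$ and $\str A$ over $F$ onto a closed set,
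and use $p$ on the copy of $\str A$. Then add the next vertex of $V$, take the
closure, and extend the template by Lemma~\ref{lem:extension}.
\end{proof}

Fix such a template. It is a continuous map $\pi\colon Y\to\Xi$.

\begin{lemma}\label{lem:relations}
For $\bar x\in X^r$ and $W\subseteq Y^r$,
\[
\bar x\in\gen{q(W)}\quad\Longleftrightarrow\quad
\pi\sigma(\bar x)\in\gen{\pi(W)}.
\]
\end{lemma}
\begin{proof}
Suppose that $\bar x\in\gen{q(W)}$, and let $F\subseteq V$ be finite and
closed. The map $\pi|_F$ depends on finitely many coordinates. By
Lemma~\ref{lem:lift}, there are $\bar y\in W$ and $h\in\Lambda$ such that
$\pi h(\bar y)$ and $\pi\sigma(\bar x)$ agree on $F$. The template
$\pi|_F\circ h$ is valid. By Lemma~\ref{lem:universal} and homogeneity, some
$g\in G$ satisfies $(g\pi(y))|_F=\pi h(y)|_F$ for all $y$. Hence $g\pi(\bar y)$
agrees with $\pi\sigma(\bar x)$ on $F$. As $F$ was arbitrary,
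$\pi\sigma(\bar x)\in\gen{\pi(W)}$.

Conversely, suppose that $\pi\sigma(\bar x)\in\gen{\pi(W)}$, and fix $m$. Let
$\str A$ be the representative with $|\U_m|$ vertices and no bundles. Index its
vertices by $\U_m$, and let $p(y)$ be the characteristic function of $\{y_m\}$.
This template is valid, so it labels $n^2$ blocks of $\str D(\str A,n)$ for
large $n$. The labels together form a valid template on $\str D(\str A,n)$.
Choose a copy $D\subseteq V$ on which $\pi$ restricts to this template.

There are $g\in G$ and $\bar y\in W$ such that $g\pi(\bar y)$ and
$\pi\sigma(\bar x)$ agree on $D$. The template $y\mapsto g\pi(y)$ is valid and
$n^2>2n$. So, for some $h\in\Lambda$, it equals $p\circ h$ on a block of $D$
labelled by $p$. On this block we read $p(h(y^j))=p(\sigma(x_j))$, that is,
$h(y^j)_m=\sigma(x_j)_m$ for all $j$. If $qh=\gamma q$, then each
$\gamma q(y^j)$ is within $1/m$ of $x_j$. As $m$ was arbitrary,
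$\bar x\in\gen{q(W)}$.
\end{proof}

\begin{proposition}\label{prop:colourings}
The map $\pi\sigma\colon X\to\Xi$ is an Ellis embedding.
\end{proposition}
\begin{proof}
For (E1), apply Lemma~\ref{lem:relations} to $\sigma(W)$, where
$W\subseteq X^r$. For (E2), note that $\pi(Y)$ is compact.
Lemma~\ref{lem:persistent} with $p=\pi|_F$, for larger and larger $F$, shows
that $\gen{\bar\xi}$ meets $\pi(Y)^r$ for every $\bar\xi\in\Xi^r$. By
\eqref{eq:into}, some $e\in E(\Xi)$ has image in $\pi(Y)$. For each $\xi$,
choose $y_\xi$ with $e(\xi)=\pi(y_\xi)$ and put $e'(\xi)=\pi\sigma(q(y_\xi))$.
Lemma~\ref{lem:relations}, with $W$ a singleton, gives
$e'(\bar\xi)\in\gen{e(\bar\xi)}\subseteq\gen{\bar\xi}$. Thus $e'\in E(\Xi)$,
and its image lies in $\pi\sigma(X)$.
\end{proof}

\subsection{The flow of types}

It remains to show that the other formulas of $T_X$ add nothing to the Ellis
group. Let $G$ act on $\Xi^P\times\Xi$ coordinatewise on the first factor,
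without permuting the index set, and trivially on the second. This flow has the
same Ellis semigroup and Ellis group as $\Xi$.

Given $(\eta,\xi)\in\Xi^P\times\Xi$, take a disjoint copy $M'=\{a':a\in M\}$ of
$\str M$. Make $M\cup M'$ a $\K$-structure by adding no bundles and setting
\[
Q(b',v)\iff\eta_b(v)=1,\qquad Q(b,v')\iff\xi(v)=1
\qquad(b\in P,\ v\in V).
\]
Embed it over $M$ onto a closed subset of $\mon$. By
Proposition~\ref{prop:generic}, the type of $M'$ over $M$ is a well-defined
element $\theta(\eta,\xi)$ of $S_{\bar m}(M)$. For a finite closed set
$F\subseteq M$, the \emph{$F$-part} of a type is its restriction to parameters
in $F$ and variables indexed by $F$. Since $F\cup F'$ is closed, the $F$-part
of $\theta(\eta,\xi)$ depends only on $\xi|_{F\cap V}$ and the colourings
$\eta_b|_{F\cap V}$ with $b\in F\cap P$.

\begin{proposition}\label{prop:types}
The map $\theta\colon\Xi^P\times\Xi\to S_{\bar m}(M)$ is an Ellis embedding.
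\end{proposition}
\begin{proof}
The map is continuous, injective and equivariant. This gives (E1) and shows
that its image is compact. Let $t_1,\ldots,t_r\in S_{\bar m}(M)$, and let
$F\subseteq M$ be a finite closed set containing a name. By \eqref{eq:into} and
compactness, it suffices for (E2) to find $g\in G$ such that each $g^{-1}t_j$
has the same $F$-part as some type in the image of $\theta$.

Realise $t_j$ by $\iota_j(\bar m)$, where $\iota_j\colon\str M\to\mon$ is
elementary, and put $K=\cl(\bigcup_j\iota_j(F))$. Classify the names $b\in P$
by the restriction of $\xi_b$ to the vertices of $K$. There are at most
$2^{|K|}$ classes. By the Hales--Jewett theorem \cite{HJ}, there is $N$ such
that every partition of $(F\cap P)^N$ into this many classes has a class
containing a combinatorial line. Let $\str D\in\K$ have as its vertices $N$
disjoint copies of $F\cap V$, with no further bundles, and as its names the
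words in $(F\cap P)^N$. The word $(b_1,\ldots,b_N)$ colours the $i$th copy by
$\xi_{b_i}$.

We first find a closed copy of $\str D$ in $\str M$ which is free from $K$ over
$\varnothing$. By Lemma~\ref{lem:amalgamation}, for every $k$ there are
disjoint closed copies $D_1,\ldots,D_k\subseteq M$ whose union is closed and has
predimension $k\delta(D)$. Put
$\lambda_i=\delta(K)+\delta(D)-d(K\cup D_i)\ge0$. Monotonicity and
submodularity of $d$ give
\[
k\delta(D)\le d\Bigl(K\cup\bigcup_iD_i\Bigr)
\le\delta(K)+\sum_i\bigl(d(K\cup D_i)-\delta(K)\bigr),
\]
so $\sum_i\lambda_i\le\delta(K)$. The $\lambda_i$ belong to a finite set of
reals which does not depend on $k$, and at most $|K|$ of the copies meet $K$.
For large $k$, some $D_i$ is therefore disjoint from $K$ and has $\lambda_i=0$.
Then both inequalities in
$d(K\cup D_i)\le\delta(K\cup D_i)\le\delta(K)+\delta(D)$ are equalities, which
means that $K$ and $D_i$ are free over $\varnothing$.

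In this copy, take a line all of whose names lie in one class, and choose one
of its active coordinates. Send $F\cap V$ to the copy indexed by that
coordinate, and send $b\in F\cap P$ to the point of the line with $b$ in the
active coordinates. This embeds $F$ onto a closed set, so it extends to some
$g\in G$. By monotonicity, $g(F)$ and $\iota_j(F)$ are free over $\varnothing$.
Moreover, all names in $g(F)$ induce the same colouring on the vertices of
$\iota_j(F)$. Let $b_0$ be one of them, and define valid colourings of $V$ by
\[
\eta_b(v)=\xi_{\iota_j(b)}(gv),\qquad \xi(v)=\xi_{b_0}(\iota_j(v)).
\]
The closed set $g(F)\cup\iota_j(F)$ is naturally isomorphic to the set
$F\cup F'$ in the definition of $\theta(\eta,\xi)$. By
Proposition~\ref{prop:generic}, $g^{-1}t_j$ and $\theta(\eta,\xi)$ have the
same $F$-part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:generic} and~\ref{prop:simple} give
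$\omega$-categoricity and (i). By Propositions~\ref{prop:colourings}
and~\ref{prop:types} and Lemma~\ref{lem:transfer}, the flows $X$,
$\Xi=S_Q(M)$ and $S_{\bar m}(M)$ have isomorphic Ellis groups. Now (ii) and
(iii) follow from Lemma~\ref{lem:countable}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classification}]
An $\omega$-categorical theory is small, and by Lemma~\ref{lem:countable} the
Ellis group of a small theory is that of a metrisable flow.
Theorem~\ref{thm:main} gives the remaining inclusion. If a compact group $K$
acts on itself by left translations, then $E(K)=K$ and the $\tau$-closure is
the usual closure. So the Ellis group of this flow is $K$.
\end{proof}

\section{Conditions for profiniteness}\label{sec:profinite}

We use the following observation twice. Suppose that a flow $S$ is an inverse
limit of flows $X_i$ with finite Ellis groups. Let $S\to Z$ be a factor map
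whose value at a point is determined by the membership of that point in the
translates of finitely many clopen sets. By compactness, these finitely many
sets are preimages of subsets of a single $X_i$, and so are all their
translates. Thus $Z$ is a factor of the image of $S$ in $X_i$, and
\emph{the Ellis group of $Z$ is finite}.

\subsection{First-order theories}

The next two propositions prove Theorem~\ref{thm:questions}. We write
$\mathbb Z_p$ for the $p$-adic integers.

\begin{proposition}
If $X$ is $\mathbb Z_2$ acting on itself by translations, then $T_X$ satisfies
\textup{(A)} but not \textup{(B)}.
\end{proposition}
\begin{proof}
The Ellis group of $T_X$ is $\mathbb Z_2$, so (A) holds. All names have the
same type, so restriction to one name variable is a factor map
$S_{\bar c}(\mon)\to S_Q(\mon)$. It is determined by the clopen sets $Q(x,v)$,
which form finitely many orbits by $\omega$-categoricity. The Ellis group of
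$S_Q(\mon)$ is infinite by Theorem~\ref{thm:main}(iii). By the observation, (B)
fails.
\end{proof}

For the second example we use a standard distal skew product. Let
$X=\mathbb Z_2\times\mathbb Z/2\mathbb Z$, and for $k\in\mathbb Z_2$ and
$\phi\colon\mathbb Z_2\to\mathbb Z/2\mathbb Z$ put
\[
a_{k,\phi}(t,i)=(t+k,i+\phi(t)).
\]
Let $\Gamma$ be the group of those $a_{k,\phi}$ with $\phi$ continuous.

\begin{proposition}
For this flow, $T_X$ satisfies \textup{(A$'$)} but not \textup{(A)}.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:main}, we may work with the Ellis group of $X$. Continuous
functions are pointwise dense among all functions, so $E(X)$ consists of all
maps $a_{k,\phi}$. It is a group, and hence is itself the Ellis group. The
factor $\mathbb Z_2$ induces the $\tau$-continuous epimorphism
$a_{k,\phi}\mapsto k$. Let $N$ be its kernel.

We claim that $b_n=a_{2^n,0}$ converges to every $a_{0,\phi}\in N$ in the
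$\tau$-topology. Let $\bar x$ be a finite tuple with first coordinates $t_j$.
For large $n$, the sets $\{t_j\}_j$ and $\{t_j+2^n\}_j$ are disjoint. Choose a
continuous $\psi_n$ with $\psi_n(t_j)=0$ and $\psi_n(t_j+2^n)=\phi(t_j)$. Then
\[
a_{0,\psi_n}(\bar x,b_n\bar x)\longrightarrow(\bar x,a_{0,\phi}\bar x).
\]
By \eqref{eq:tau}, $a_{0,\phi}$ lies in the $\tau$-closure of every subsequence
of $(b_n)$, which proves the claim.

Thus the Ellis group is not Hausdorff, and (A) fails. The claim also shows that
$N$ is trivial in every Hausdorff quotient. On the other hand, $E(X)/N$ is
quasi-compact and maps continuously and bijectively onto $\mathbb Z_2$, so it
is isomorphic to $\mathbb Z_2$. Hence $H(u\M)=N$, and (A$'$) holds.
\end{proof}

\subsection{Definable groups}

For a group $G$ definable in a structure $\str M$, conditions (A) and (B) refer
to the action of $G$ by translations on the space $S_G(M)$ of types over $M$
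concentrated on $G$, or on the space of external types \cite{KLM26}. Over the
field $\mathbb Q_p$ these two flows coincide, since externally definable sets
are definable there \cite{Del}. The Ellis group in the next example is known
from Pillay's work \cite{Pil}; we include the short computation.

\begin{proposition}\label{prop:groups}
For $G=(\mathbb Z_p,+)$ in the field $\mathbb Q_p$, the flow $S=S_G(\mathbb Q_p)$
satisfies \textup{(A)} but not \textup{(B)}.
\end{proposition}
\begin{proof}
The standard part map $\operatorname{st}\colon S\to\mathbb Z_p$ is a factor
map. By Macintyre's quantifier elimination, each definable set
$D\subseteq\mathbb Q_p$ has finite boundary \cite{Mac}. For $t\in S$ and large
$k$, the type $p^k+t$ therefore contains $D$ exactly when
$p^k+\operatorname{st}(t)\in D$. So if $e\in E(S)$ is a cluster point of the
translations by $p^k$, then $e(t)$ depends only on $\operatorname{st}(t)$. The
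same holds for an idempotent $u$ in a minimal left ideal $\M\subseteq E(S)e$.
Hence $\operatorname{st}$ is injective on $u(S)$. The induced continuous
epimorphism $u\M\to\mathbb Z_p$ is then injective, and so it is an isomorphism.
This proves (A).

Now let $D$ be the definable set of nonzero elements of $\mathbb Z_p$ of even
valuation. For $t\in S$ and $a\in\mathbb Z_p\setminus\{\operatorname{st}(t)\}$,
the type $t$ contains $a+D$ exactly when $\operatorname{st}(t)-a\in D$. Thus
$\operatorname{st}(t)$ is the unique boundary point of
$\{a\in\mathbb Z_p:a+D\in t\}$. The factor map $\operatorname{st}$ is therefore
determined by the translates of one clopen set. Its image has infinite Ellis
group, so (B) fails by the observation.
\end{proof}

\end{document}
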